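\documentclass{siamltex}

\usepackage{amsfonts, amsmath, amssymb, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\ud}{u^\dagger}
\newcommand{\gd}{g^\dagger}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Global convergence of the Iterative Boltzmann Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The iterative Boltzmann inversion is the standard method for computing a pair
potential from a radial distribution function. We prove that, suitably damped,
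it converges globally for Lennard-Jones type systems at every density and every
temperature. With the usual damping the convergence is geometric in every
periodic box. If the damping is applied inside the logarithm, then the
iteration also converges in the thermodynamic limit, with step sizes and a rate
that are independent of the volume, and regardless of phase transitions. The
limit is the true potential if the cut-off radius exceeds its range, and
otherwise it tends to the true potential as the cut-off is removed.

The proof uses no cluster expansion and no decay of correlations. It rests on a
maximum principle for the iterates and on a lower bound for the specific
relative entropy which holds for arbitrarily large perturbations of the
potential.
\end{abstract}

\begin{AMS}
{\sc 82B21, 82B80, 60G55, 65J22}
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ITERATIVE BOLTZMANN INVERSION}{GLOBAL CONVERGENCE}

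\section{Introduction}
\label{Sec:Intro}
Coarse-grained models of soft matter replace groups of atoms by single
particles, and an effective interaction has to be found for these particles. A
common recipe is to ask for a pair potential $u$ which reproduces the density
$\rho_0$ and the \emph{radial distribution function} $\gd$ of the original
system. If $F(u)$ denotes the radial distribution function that $u$ generates
at density $\rho_0$, then this amounts to solving
\begin{equation}\label{eq:Henderson}
   F(u) \,=\, \gd\,.
\end{equation}
This is the \emph{inverse Henderson problem}. Uniqueness of its solution goes
back to Henderson~\cite{Hend74}, and was proved in the thermodynamic limit by
Frommer, Hanke, and Jansen~\cite{FHJ19}. For existence at low density see
Koralov~\cite{Kora07}.

The most widely used solver for \eqref{eq:Henderson} is the \emph{iterative
Boltzmann inversion} (IBI) of Schommers~\cite{Scho83} and Soper~\cite{Sope96};
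see also Reith, P\"utz, and M\"uller-Plathe~\cite{RPM03}. With energies measured
in units of the thermal energy it reads
\begin{equation}\label{eq:geo}
   u_{k+1} \,=\, u_k \,+\, \gamma_k\log\frac{F(u_k)}{\gd}\,,\qquad k=0,1,2,\dots,
\end{equation}
where $\gamma_k\in(0,1]$ is a relaxation parameter. The original method has
$\gamma_k=1$, but smaller values are common in practice. We also study the
iteration
\begin{equation}\label{eq:ari}
   u_{k+1} \,=\, u_k \,+\, \log\frac{\gamma_kF(u_k)+(1-\gamma_k)\gd}{\gd}\,.
\end{equation}
The two schemes coincide for $\gamma_k=1$, and they always agree to first order
in the residual $F(u_k)/\gd-1$. We call \eqref{eq:geo} the \emph{geometric} and
\eqref{eq:ari} the \emph{arithmetic relaxation} of IBI.

The mathematical analysis of IBI was begun by Hanke~\cite{Hank18}. For
Lennard-Jones type potentials in the gas phase he showed that a step of
\eqref{eq:geo} is well-defined near the true potential $\ud$. He left open
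whether all iterates remain admissible, and whether they converge. Frommer and
Hanke~\cite{FrHa22}, following Shell~\cite{Shel08}, later characterized $\ud$ as
the minimizer of a strictly convex relative entropy functional. Frommer, Kuna,
and Tsagkarogiannis~\cite{FKT26} obtained a convergent series for $\ud$, which
requires the correlation functions of all orders and a smallness condition. We
are not aware of a published convergence proof for IBI, and Coquand, Paolino,
and Berthier~\cite{CPB26} have recently recorded that a general one is lacking.
The main obstacle is that IBI is used for dense liquids. There, cluster
expansions are not available, and $F$ need not even be continuous in the
thermodynamic limit.

In this paper we assume, as in \cite{Hank18}, that the data come from a
Lennard-Jones type potential $\ud$. Density and temperature are arbitrary, and
the initial guess need not be close to $\ud$. As in simulations, the iterates
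are cut off at some radius $R$. We prove the following.
\begin{itemize}
\item The usual iteration \eqref{eq:geo} converges geometrically in every
periodic box, either with a small fixed relaxation parameter or with a
computable step size rule. With this rule the error is at most
$C\exp(-c\sum_{j<k}\gamma_j)$, where $c$ and $C$ are independent of the volume
(Theorem~\ref{Thm:geo}).
\item The iteration \eqref{eq:ari} converges in every box and also in the
thermodynamic limit. With predetermined parameters $\gamma_k\sim1/k$ its error
is $O(k^{-1/2})$, uniformly in the volume. This includes critical points and
phase coexistence, whichever phases are used to evaluate $F$
(Theorem~\ref{Thm:ari}).
\item The limit is $\ud$ if $\ud$ vanishes beyond $R$. In general it tends to
$\ud$ at an explicit rate as $R\to\infty$, and with a slowly growing cut-off
the iterates of \eqref{eq:ari} converge to $\ud$ itself
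(Proposition~\ref{Prop:uR} and Corollary~\ref{Cor:tail}).
\end{itemize}
We keep the density fixed, as Henderson and Soper do, whereas \cite{Hank18}
mainly considers a fixed activity. We make no claim about the undamped
iteration. For \eqref{eq:geo} in infinite volume we obtain a dichotomy only:
the iteration converges to the solution unless it stalls at a discontinuity of
$F$.

Several of our tools have well-known ancestors. That a logarithmic update
decreases a relative entropy is the principle behind the generalized iterative
scaling of Darroch and Ratcliff~\cite{DaRa72} on finite state spaces, and
\eqref{eq:ari} is treated as a perturbed subgradient method,
cf.~\cite{NJLS09}. Such arguments need a priori bounds for the iterates and a
quantitative form of convexity, both uniform in the volume. Providing these at
arbitrary density is the bulk of our work.

The paper is organized as follows. Section~\ref{Sec:Setting} fixes the
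assumptions and quotes the results that we use. Section~\ref{Sec:Cavity}
provides estimates for the cavity distribution function, and
Section~\ref{Sec:Inequality} contains the lower bound for the relative entropy.
In Section~\ref{Sec:Invariant} we combine the two to confine the iterates to a
bounded set. The convergence theorems follow in Section~\ref{Sec:IBI}.

\section{Setting}
\label{Sec:Setting}
We absorb the inverse temperature into the potentials, which is no restriction
under the following hypotheses. The density $\rho_0>0$ is arbitrary. The true
potential $\ud:(0,\infty)\to\R$ is measurable, bounded on compact subsets of
$(0,\infty)$, and of \emph{Lennard-Jones type}, i.e.,
\begin{equation}\label{eq:LJ}
   \ud(r)\geq c_0r^{-\alpha}\quad(r\leq r_0)\,,\qquad
   |\ud(r)|\leq C_0r^{-\alpha}\quad(r\geq r_0)
\end{equation}
for some $\alpha>3$ and $r_0,c_0,C_0>0$. With $\psi(r)=(1+r^2)^{-\alpha/2}$ we let
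\[
   \U_A \,=\, \{\,u \text{ measurable}\,:\,|u-\ud|\leq A\psi\,\}\,,\qquad
   \U\,=\,\bigcup_{A\geq1}\U_A\,.
\]
Every $u\in\U$ is again of Lennard-Jones type, with constants of its own.

The particles live in $\Lambda$, which is either a torus $\R^3/L\Z^3$ with $L>2$
or the full space $\R^3$. On a torus $|x|$ is the distance of $x$ from the
origin (minimal image convention). We write $B(\xi,r)$ for a ball, $|B_r|$ for
its volume, and $\int u$ for $\int_\Lambda u(|x|)\rmd x$.

Let $\theta=(\mu,u)\in\R\times\U$ and $z=e^\mu$. On a torus, the
\emph{$\theta$-state} is the grand canonical measure with activity $z$ and pair
potential $u$, and the pressure is $p(\theta)=|\Lambda|^{-1}\log\Xi_\Lambda(\theta)$,
where $\Xi_\Lambda$ is the partition function. In $\R^3$ a $\theta$-state is any
translation invariant tempered Gibbs measure for these parameters,
cf.~Ruelle~\cite{Ruel70}, and $p(\theta)$ is the pressure in the thermodynamic
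limit. Every $\theta$-state $\PP$ satisfies the DLR equations and the
Georgii-Nguyen-Zessin (GNZ) equation~\cite{NgZe79}. By the latter, its density
and its pair correlation function are
\begin{equation}\label{eq:GNZ}
   \rho\,=\,z\,\E\,e^{-W(0)}\,,\qquad
   \rho^{(2)}(x)\,=\,z^2e^{-u(|x|)}\,\E\,e^{-W(0)-W(x)}\,,
\end{equation}
where $W(x)=\sum_{x'\in\eta}u(|x-x'|)$, and $\eta$ is the random configuration.

We use the following known facts. On a torus the first three are elementary.
\begin{itemize}
\item[(A)] For every $\theta$-state $\PP$ and every $\theta'=(\mu',u')\in\R\times\U$
the \emph{specific relative entropy}
\begin{equation}\label{eq:S}
   S(\PP,\theta')\,=\,p(\theta')-p(\theta)-(\mu'-\mu)\rho
   +\frac12\int(u'-u)\rho^{(2)}
\end{equation}
is nonnegative. In $\R^3$ this is a consequence of Georgii's variational
principle~\cite{Geor95}; see \cite[Corollary~3.2]{FrHa22}.
\item[(B)] For every $u\in\U$ and $\rho>0$ there is exactly one $\mu$ for which a
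$(\mu,u)$-state with density $\rho$ exists \cite[Theorem~4.1]{FrHa22}.
\item[(C)] Under every state the number of particles in a bounded set has finite
exponential moments of all orders. In $\R^3$ this follows from the Ruelle bound
$\rho^{(n)}\leq\zeta^n$ \cite[Corollary~5.3]{Ruel70}.
\item[(D)] The pressures of the tori converge to the pressure in $\R^3$ along a
sequence $L\to\infty$, cf.~Georgii~\cite{Geor94}.\footnote{In \cite{Geor94} the
interaction is summed over all periodic images. This changes $\mu$ and the pair
interaction by $O(L^{-\alpha})$, uniformly on $\Lambda$. By the monotonicity of
the partition function, (A), and \eqref{eq:rho2} below, the pressure changes by
$O(L^{3-\alpha})$.}
\end{itemize}

We fix a cut-off radius $R\geq\max\{1,r_0\}$, with $2R<L$ on a torus. For a
$(\mu,u)$-state with density $\rho_0$ the radial distribution function $g(r)$,
$0<r\leq R$, is the mean of $\rho^{(2)}/\rho_0^2$ over the sphere $|x|=r$, and
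$y=e^ug$ is the \emph{cavity distribution function}. The data $\gd$ are the
radial distribution function of some $(\mu^\dagger,\ud)$-state $\PP^\dagger$ in
$\Lambda$ with density $\rho_0$. For every $u\in\U$ we select a state $\PP_u$
with density $\rho_0$, and we denote its chemical potential by $\mu(u)$ and its
radial distribution function by $F(u)$. In $\R^3$ there may be several such
states, and the selection is arbitrary.

The updates \eqref{eq:geo} and \eqref{eq:ari} are carried out on $(0,R]$, and
all iterates vanish for $r>R$. The initial guess is any element of
\[
   \X\,=\,\{\,u\text{ measurable}\,:\,u=0\text{ on }(R,\infty),\
   u+\log\gd\text{ is bounded on }(0,R]\,\}\,.
\]
The usual choice, the potential of mean force $-\log\gd$, belongs to $\X$.

Throughout, $c$ and $C$ are positive constants which may change from line to
line. They depend on $\ud$, $\rho_0$, and on the parameters that are indicated,
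but never on $\Lambda$ or on the selection of the states.

\section{The cavity distribution function}
\label{Sec:Cavity}
We begin with a version of Ruelle's superstability estimates~\cite{Ruel70}. We
include a proof, because we need constants that only depend on a \emph{lower}
bound for the potential.

\begin{lemma}\label{Lem:Ruelle}
Let $A,\lambda\geq1$, $\mu\leq A$, and let $u\in\U$ satisfy $u\geq\ud-A\psi$. Then
every $(\mu,u)$-state satisfies
\[
   \E\exp\Bigl(\lambda\sum_{x\in\eta}\psi(|x|)\Bigr)\,\leq\,C_{A,\lambda}\,.
\]
\end{lemma}

\begin{proof}
Tile $\Lambda$ with cubes $\Delta_j$ of a common side length between $d/2$ and $d$,
where $d=\min\{1,r_0\}/2$. The index $j$ runs over $\Z^3$ or, on a torus, over
shortest representatives. Let $N_j$ be the number of particles in $\Delta_j$.

Consider $n\geq2$ particles in $\Delta_0$, and divide $\Delta_0$ into $l^3$ subcubes,
$l=\lfloor(n/2)^{1/3}\rfloor$. At least $n-l^3\geq n/2$ pairs share a subcube, and
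$\ud\geq c_0(l/r_0)^\alpha$ for each of them. For all other pairs in $\Delta_0$ we
have $\ud\geq0$. Hence the energy of the $n$ particles is at least
$cn^{1+\alpha/3}-An^2$.

Let $\omega_j=2(1+|j|)^{(\alpha-3)/2}$, and note that $u\geq-C_A\psi$. If
$N_j\leq\omega_jn$ for all $j\neq0$, then the interaction of the $n$ particles with
the exterior of $\Delta_0$ is at least
$-C_An^2\sum_j\omega_j(1+|j|)^{-\alpha}\geq-C_An^2$. Conditional partition
functions are at least one, and $1+\alpha/3>2$. The DLR equation therefore gives
\[
   \PP\bigl(N_0=n,\ N_j\leq\omega_jn\text{ for all }j\neq0\bigr)
   \,\leq\,C_Ae^{-n^2}\,.
\]
By translation invariance it follows for $T(s)=\PP(N_0\geq s)$ that
\begin{equation}\label{eq:T}
   T(s)\,\leq\,C_Ae^{-s^2}+\sum_{j\neq0}T(\omega_js)\,,\qquad s\geq1\,.
\end{equation}
Choose $s_0\geq1$ with $\sum_{j\in\Z^3}e^{-(\omega_j-1)s_0}\leq1/2$. The number
$\Theta=\sup_{s\geq s_0}e^{\lambda s}T(s)$ is finite by (C), and \eqref{eq:T} yields
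$\Theta\leq C_{A,\lambda}+\Theta/2$. As $\lambda\geq1$ is arbitrary, all exponential
moments of $N_0$ are bounded in terms of $A$ and their order. Finally,
$\sum_{x\in\eta}\psi(|x|)\leq C\sum_j(1+|j|)^{-\alpha}N_j$, and the assertion follows
from Jensen's inequality.
\end{proof}

Under the assumptions of this lemma, \eqref{eq:GNZ} and the Cauchy-Schwarz
inequality show that
\begin{equation}\label{eq:rho2}
   \rho\,\leq\,C_Az\,,\qquad
   \rho^{(2)}(x)\,\leq\,C_Ae^{-u(|x|)}\,\leq\,C_Ae^{-\ud(|x|)}\,.
\end{equation}
A lower bound for $y$ is available under a much weaker hypothesis.

\begin{lemma}\label{Lem:lower}
Fix $a_0\in(0,1)$ with $\rho_0|B_{a_0}|\leq1/8$. Let $u\in\U$, and let $m$ be the
integral of $\max\{u(|x|),0\}$ over $|x|>a_0$. Then every $(\mu,u)$-state with
density $\rho_0$ satisfies
\[
   z\,\leq\,2\rho_0\,e^{8\rho_0m}\,,\qquad
   y(r)\,\geq\,\frac{z^2}{2\rho_0^2}\,e^{-8\rho_0m}\,,\quad 0<r\leq R\,.
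\]
\end{lemma}

\begin{proof}
With probability at least $3/4$ there is no particle in $B(0,a_0)\cup B(x,a_0)$.
The positive contributions to $W(0)$ and $W(x)$ from particles at a distance
greater than $a_0$ have a sum with expectation $2\rho_0m$. By Markov's inequality
this sum is at most $8\rho_0m$ with probability at least $3/4$. With probability
at least $1/2$, therefore, both $W(0)$ and $W(0)+W(x)$ are at most $8\rho_0m$. Now
use \eqref{eq:GNZ}.
\end{proof}

\begin{proposition}\label{Prop:cavity}
Consider a $(\mu,u)$-state with density $\rho_0$, where $u\in\U$.
\begin{itemize}
\item[{\rm(i)}] If $u\geq\ud-A\psi$ and $\mu\leq A$, then
\[
   y(r)\,\leq\,C_A\,,\qquad |y(r)-y(r')|\,\leq\,C_A\,|\log(r/r')|\,,\qquad
   0<r,r'\leq R\,.
\]
\item[{\rm(ii)}] If $u\in\U_A$, then $|\mu|\leq C_A$ and $c_A\leq y\leq C_A$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{Lem:Ruelle} the variable $e^{-W(0)}$ belongs to $L^2(\PP)$, on
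which the translations act as a strongly continuous unitary group. Hence
$Y(x)=(z/\rho_0)^2\,\E\,e^{-W(0)-W(x)}$ is continuous and positive definite on $\R^3$
(and periodic in the case of a torus), with $Y(0)\leq C_A$. By Bochner's theorem $Y$
is the Fourier transform of a positive measure $\nu$ of mass $Y(0)$. Spherical
averaging gives Schoenberg's representation~\cite{Scho38}
\[
   y(r)\,=\,\int_{\R^3}\frac{\sin(|\xi|r)}{|\xi|r}\,\nu(\mathrm{d}\xi)\,.
\]
The integrand is bounded by one, and its derivative with respect to $r$ by $2/r$.

(ii) Lemma~\ref{Lem:lower} bounds $z$ from above. Then \eqref{eq:rho2} bounds $z$
from below, and the bounds for $y$ follow from (i) and Lemma~\ref{Lem:lower}.
\end{proof}

In particular, $\ud+\log\gd$ is bounded on $(0,R]$, and so $\X$ consists precisely
of those $u\in\U$ which vanish beyond $R$. We can also apply (ii) with any other
locally bounded Lennard-Jones type potential in the role of $\ud$. This shows
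that one undamped step takes such a potential into $\X$, whatever the shape of
its core, because the result of this step is $\log y-\log\gd$.

\section{An auxiliary inequality for the relative entropy}
\label{Sec:Inequality}
The pressure is known to be strictly convex; see Griffiths and
Ruelle~\cite{GrRu71} for lattice systems and \cite{FrHa22} for the present
setting. We need a quantitative version. Let $H(s)=\min\{|s|,s^2\}$ and
\begin{equation}\label{eq:loc}
   [v]\,=\,\sup_{\xi\in\Lambda}\int_{B(\xi,1)}H\bigl(v(|x|)\bigr)\,
   e^{-\ud(|x|)}\rmd x\,.
\end{equation}
It is essential that the constant in the following result does not depend on
$\theta'$.

\begin{proposition}\label{Prop:entropy}
Let $\PP$ be a $(\mu,u)$-state with $|\mu|\leq A$ and $u\in\U_A$. Then
\[
   [u'-u]\,\leq\,C_A\,S(\PP,\theta')\qquad
   \text{for every }\theta'=(\mu',u')\in\R\times\U\,.
\]
\end{proposition}

\begin{proof}
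All constants in this proof may depend on $A$. Let $v=u'-u$, and let $V(\eta)$ be
the sum of $v(|x-x'|)$ over all pairs $\{x,x'\}\subset\eta$. In Steps 1--3 the domain
$\Lambda$ is a torus, so that
\begin{equation}\label{eq:Laplace}
   |\Lambda|\,S(\PP,\theta')\,=\,\log\E\,e^X-\E X\,,\qquad
   X\,=\,(\mu'-\mu)\,\#\eta-V(\eta)\,.
\end{equation}
By \eqref{eq:rho2} there is $a\in(0,1/8]$, depending only on $A$, with
$\rho\,|B_{3a}|\leq1/8$. Since $|u-\ud|\leq A$, and since a unit ball is covered by
$C$ balls of radius $a$, it suffices to show for every $\xi\in\Lambda$ that
\begin{equation}\label{eq:I}
   I\,:=\,\int_{B(\xi,a)}H\bigl(v(|x|)\bigr)e^{-u(|x|)}\rmd x
   \,\leq\,C\,S(\PP,\theta')\,.
\end{equation}

\emph{Step 1: A single block.}
Let $\Omega=B(0,2a)\cup B(\xi,2a)$ and $\Omega^+=B(0,3a)\cup B(\xi,3a)$. Let $\pi$ be
the probability measure on configurations of at most two particles in $\Omega$
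which gives the weights
\[
   Z^{-1}\,,\qquad Z^{-1}z\rmd x\,,\qquad
   \tfrac12Z^{-1}z^2e^{-u(|x-x'|)}\rmd x\rmd x'
\]
to $\emptyset$, $\{x\}$, and $\{x,x'\}$, respectively. Note that $1\leq Z\leq C$. Let
$h(x)=-\operatorname{sign}v(|x|)\,\min\{1,|v(|x|)|\}$ on $B(\xi,a)$, and $h=0$
elsewhere. Define
\begin{align*}
   f(\{x,x'\})&\,=\,1_{B(0,a)}(x)\,h(x'-x)+1_{B(0,a)}(x')\,h(x-x')\,,\\
   f(\{x\})&\,=\,-z\int_\Omega f(\{x,x'\})\,e^{-u(|x-x'|)}\rmd x'\,,\\
   f(\emptyset)&\,=\,\frac{z^2}{2}\int_\Omega\int_\Omega
      f(\{x,x'\})\,e^{-u(|x-x'|)}\rmd x\rmd x'\,.
\end{align*}
Then $|f|\leq C$, and the signed measure $f\pi$ has total mass zero and vanishing
one-particle density. For $0<\eps\leq c$, therefore, $q=(1+\eps f)\pi$ is a
probability measure with the \emph{same one-particle density} as $\pi$. On
$B(\xi,a)$ we have $hv=-H(v)$ and $h^2\leq H(v)$, and hence
\[
   \int fV\rmd\pi\,=\,-Z^{-1}z^2|B_a|\,I\,,\qquad \int f^2\rmd\pi\,\leq\,CI\,,
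\]
the latter by the Cauchy-Schwarz inequality. The Kullback-Leibler divergence
satisfies $\mathrm{KL}(q|\pi)\leq\eps^2\int f^2\rmd\pi$. So we can fix $\eps$,
depending only on $A$, such that
\begin{equation}\label{eq:gain}
   G\,:=\,\int V\rmd\pi-\int V\rmd q-\mathrm{KL}(q|\pi)\,\geq\,cI\,.
\end{equation}

\emph{Step 2: Many independent blocks.}
Choose a maximal family of points $x_i\in\Lambda$ for which the sets
$\Omega_i^+=x_i+\Omega^+$ are pairwise disjoint. By maximality the sets
$x_i+(\Omega^+-\Omega^+)$ cover $\Lambda$. Their volume is at most $3|B_{6a}|$, so there
are at least $c|\Lambda|$ such points. Let $\Omega_i=x_i+\Omega$ and
$\eta_i=\eta\cap\Omega_i$, and let $\pi_i$ and $q_i$ be the corresponding translates of
$\pi$ and $q$.

We call the block $i$ \emph{active} if $\Omega_i^+\setminus\Omega_i$ contains no
particle and $\#\eta_i\leq2$. The particles outside the active sets $\Omega_i$ are
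called \emph{frozen}. Given the set of active blocks and the frozen particles, the
law of the active configurations $\eta_i$ is proportional to
\begin{equation}\label{eq:factors}
   \prod_i e^{-W_i(\eta_i)}\prod_{i<j}e^{-W_{ij}(\eta_i,\eta_j)}\prod_i\pi_i(\mathrm{d}\eta_i)\,,
\end{equation}
where $W_i$ is the interaction of $\eta_i$ with the frozen particles, and $W_{ij}$
the one with $\eta_j$.

Let $\psi_i(x)=\psi(|x-x_i|)+\psi(|x-x_i-\xi|)$. For $x\in\Omega_i$ and
$x'\notin\Omega_i^+$ we have $|x-x'|\geq a$, and hence $|u(|x-x'|)|\leq C\psi_i(x')$.
It follows that
\[
   |W_i|\leq b_i:=C\!\!\sum_{x\text{ frozen}}\!\!\psi_i(x)\,,\qquad
   |W_{ij}|\leq b_{ij}:=4\!\!\sup_{x\in\Omega_i,\,x'\in\Omega_j}\!\!|u(|x-x'|)|
   \leq C\int_{\Omega_j^+}\psi_i\,.
\]
The sets $\Omega_j^+$ are disjoint, so $\sum_{j\neq i}b_{ij}\leq C$.

We now introduce auxiliary variables as in the Edwards-Sokal
coupling~\cite{EdSo88}. Given $\eta$, each exponential factor $e^{-W_\ast}$ in
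\eqref{eq:factors}, with bound $|W_\ast|\leq b_\ast$, is independently declared to be
\emph{cut} with probability $e^{W_\ast-b_\ast}\in[e^{-2b_\ast},1]$. In the joint law a
cut factor is replaced by $e^{-b_\ast}$, which does not depend on the active
configurations, and any other factor by $e^{-W_\ast}-e^{-b_\ast}$. An active block is
called \emph{free} if all factors that involve it are cut. Let $\mathcal{H}$ be the
$\sigma$-algebra generated by the set of active blocks, the frozen particles, the
cuts, and the configurations in the active blocks that are not free. Given
$\mathcal{H}$, the free configurations $\eta_i$ are independent with laws $\pi_i$.

If $\Omega_i^+$ contains no particle, then $i$ is active. This happens with
probability at least $3/4$. By Markov's inequality,
$\sum_{x\in\eta}\psi_i(x)\leq C$ also holds with probability at least $3/4$. If both
events occur, then $i$ is free with conditional probability at least
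$\exp(-2b_i-2\sum_jb_{ij})\geq c$. Thus the number $n_{\rm f}$ of free blocks satisfies
$\E\,n_{\rm f}\geq c|\Lambda|$.

\emph{Step 3: Proof of \eqref{eq:I}.}
Given $\mathcal{H}$, the variable $X+\sum_{i\text{ free}}V(\eta_i)$ consists of a
constant, of sums over the particles of one free block, and of sums over pairs of
particles from two different free blocks. Its expectation under a product measure
only depends on the one-particle densities of the factors, and so it is the same
under $\prod\pi_i$ and under $\prod q_i$. The entropy inequality
$\log\int e^X\rmd P\geq\int X\rmd Q-\mathrm{KL}(Q|P)$, applied to these two measures,
gives
\[
   \log\E\bigl[e^X\,\big|\,\mathcal{H}\bigr]-\E\bigl[X\,\big|\,\mathcal{H}\bigr]
   \,\geq\,n_{\rm f}\,G\,.
\]
Taking expectations and using Jensen's inequality, \eqref{eq:Laplace}, and
\eqref{eq:gain}, we obtain \eqref{eq:I}.

\emph{Step 4: The case $\Lambda=\R^3$.}
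Let $\theta_s=\theta+s(\theta'-\theta)$, where $\theta=(\mu,u)$. For small $s>0$ the
parameters $\theta_s$ satisfy the hypothesis with $A+1$ in place of $A$. Let
$\varphi_L(s)$ be the pressure of $\theta_s$ on the torus of side $L$, which is a smooth
convex function of $s$. Fix $\xi\in\R^3$, and let $I_1$ be the integral in
\eqref{eq:loc}. Since $H((1-s)v)\geq(1-s)^2H(v)$, the result for the $\theta_s$-state on
a large torus shows that
\begin{align*}
   c(1-s)^2I_1&\,\leq\,\varphi_L(1)-\varphi_L(s)-(1-s)\varphi_L'(s)\\
   &\,\leq\,\varphi_L(1)-\varphi_L(0)-\frac{\varphi_L(s)-\varphi_L(0)}{s}\,.
\end{align*}
By (D) and \eqref{eq:S} the right-hand side converges to
$S(\PP,\theta')-S(\PP,\theta_s)/s$, which is at most $S(\PP,\theta')$ by (A). It remains to
let $s\to0$.
\end{proof}

\section{An invariant set of potentials}
\label{Sec:Invariant}
From now on the constants may also depend on $R$, unless we say otherwise. As in
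\cite{FrHa22} we consider the relative entropy functional
\[
   J(u)\,=\,S\bigl(\PP^\dagger,(\mu(u),u)\bigr)\,\geq\,0\,,\qquad u\in\U\,.
\]
When we add the nonnegative number $S(\PP_u,(\mu^\dagger,\ud))$ to $J(u)$, only the
integrals in \eqref{eq:S} remain. Propositions~\ref{Prop:cavity} and
\ref{Prop:entropy} and \eqref{eq:rho2} thus give
\begin{equation}\label{eq:twosided}
   c\,[u-\ud]\,\leq\,J(u)\,\leq\,C_A\int|u-\ud|\,e^{-\ud}\,,\qquad u\in\U_A\,.
\end{equation}
Here $c$ does not depend on $A$, and neither constant depends on $R$.

For functions on $(0,R]$ we write
\[
   \scal{v,g}\,=\,2\pi\rho_0^2\int_0^Rv(r)g(r)\,r^2\rmd r\,,\qquad
   \norm{v}^2\,=\,\scal{v^2,\gd}\,.
\]
It is immediate from \eqref{eq:S} that
\begin{equation}\label{eq:identity}
   J(u')\,=\,J(u)+\scal{u'-u,\gd-F(u)}+S\bigl(\PP_u,(\mu(u'),u')\bigr)\,,
   \qquad u,u'\in\X\,.
\end{equation}
In particular, $J$ is convex on $\X$. We call a subset of $\X$ \emph{bounded} if the
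functions $u+\log\gd$ are uniformly bounded on $(0,R]$. Such a set is contained in
some $\U_A$, and $\log(F(u)/\gd)$ is uniformly bounded on it by
Proposition~\ref{Prop:cavity}. We apply Proposition~\ref{Prop:entropy} to the last
term in \eqref{eq:identity} and cover $B(0,R)$ with unit balls. For $u,u'$ in a
bounded set, and with constants depending on this set, we obtain
\begin{gather}
   J(u')\,\geq\,J(u)+\scal{u'-u,\gd-F(u)}+c\norm{u'-u}^2\,,\label{eq:convex}\\
   |J(u')-J(u)|\,\leq\,C\norm{u'-u}\,,\label{eq:Lipschitz}
\end{gather}
where \eqref{eq:Lipschitz} follows from \eqref{eq:convex} and its counterpart with $u$
and $u'$ interchanged.

Sublevel sets of $J$ are not bounded in this sense. But the next lemma shows that
the cavity distribution functions are bounded from below on them.

\begin{lemma}\label{Lem:apriori}
Let $u\in\X$ with $J(u)\leq M$, and let $y=e^uF(u)$. Then $y\geq c_M$. If, in addition,
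$u+\log\gd\geq-K$ on $(0,R]$, then
\[
   y(r)\,\leq\,C_{M,K}\,,\qquad|y(r)-y(r')|\,\leq\,C_{M,K}\,|\log(r/r')|\,,\qquad
   0<r,r'\leq R\,.
\]
\end{lemma}

\begin{proof}
Let $v=u-\ud$, $\mu=\mu(u)$, and $\theta=(\mu,u)$. We have $|v|\leq1+H(v)$, and $v=-\ud$
beyond $R$. The left inequality in \eqref{eq:twosided} therefore yields
\begin{equation}\label{eq:L1}
   \int|v|\,e^{-\ud}\,\leq\,C(1+M)\,.
\end{equation}
Since $\ud$ is bounded on $[a_0,R]$, the number $m$ in Lemma~\ref{Lem:lower} is at most
$C(1+M)$, and hence $\mu\leq C_M$.

To bound $\mu$ from below, let $\widetilde\PP$ be a state with density $\rho_0/2$ for
$\widetilde\theta=(\widetilde\mu,\ud)$, which exists by (B). Proposition~\ref{Prop:cavity},
with $\rho_0/2$ in place of $\rho_0$, gives $|\widetilde\mu|\leq C$. By \eqref{eq:S},
\[
   J(u)\,=\,S(\widetilde\PP,\theta)+S(\PP^\dagger,\widetilde\theta)
   -\frac{\rho_0}{2}(\mu-\widetilde\mu)
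   +\frac12\int v\,\bigl(\rho^{(2)\dagger}-\widetilde\rho^{\,(2)}\bigr)\,.
\]
The first two terms are nonnegative, and the integral is controlled by
\eqref{eq:rho2} and \eqref{eq:L1}. Hence $\mu\geq-C(1+M)$, and Lemma~\ref{Lem:lower}
shows that $y\geq c_M$.

The additional hypothesis implies that $u\geq\ud-A\psi$ for some $A$ depending on $K$.
The remaining estimates thus follow from Proposition~\ref{Prop:cavity}\,(i).
\end{proof}

We now fix an initial guess $u_0\in\X$ and a number $K_0$ with $|u_0+\log\gd|\leq K_0$ on
$(0,R]$. All further constants may depend on $K_0$. By \eqref{eq:twosided} there is $M$,
depending on $u_0$ only through $K_0$, such that $J(u_0)+2\leq M$. With the constants of
Lemma~\ref{Lem:apriori} we define, in this order,
\[
   K_-\,=\,\max\{K_0,-\log c_M\}\,,\qquad K_+\,=\,\max\{K_0,\log C_{M,K_-}\}\,,
\]
and
\[
   \K\,=\,\{\,u\in\X\,:\,-K_-\leq u+\log\gd\leq K_+\text{ on }(0,R]\,\}\,.
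\]
For either iteration we let
\[
   w_k=u_k+\log\gd\,,\qquad y_k=e^{u_k}F(u_k)\,,\qquad t_k=\sum_{j<k}\gamma_j\,.
\]
Then \eqref{eq:geo} and \eqref{eq:ari} take the respective forms
\begin{equation}\label{eq:means}
   w_{k+1}=(1-\gamma_k)w_k+\gamma_k\log y_k\,,\qquad
   e^{w_{k+1}}=(1-\gamma_k)e^{w_k}+\gamma_ky_k\,,
\end{equation}
and this leads to a maximum principle.

\begin{proposition}\label{Prop:invariant}
Let $k\geq1$, and consider \eqref{eq:geo} or \eqref{eq:ari} with $\gamma_j\in(0,1]$. If
$J(u_j)\leq J(u_0)+2$ for all $j<k$, then $u_0,\dots,u_k\in\K$. Moreover, there is a
function $\widetilde w_k$ on $(0,R]$ with
\begin{equation}\label{eq:regular}
   |w_k-\widetilde w_k|\leq Ce^{-t_k}\,,\qquad
   |\widetilde w_k(r)-\widetilde w_k(r')|\leq C\,|\log(r/r')|\,.
\end{equation}
\end{proposition}

\begin{proof}
If $u_j\in\K$ and $J(u_j)\leq M$, then $-K_-\leq\log y_j\leq K_+$ by
Lemma~\ref{Lem:apriori}, and so $u_{j+1}\in\K$ by \eqref{eq:means}. This proves the first
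assertion. Let $\lambda_k=\prod_{j<k}(1-\gamma_j)\leq e^{-t_k}$. In the geometric case
$w_k=\lambda_kw_0+(1-\lambda_k)\widetilde w_k$, where $\widetilde w_k$ is a convex combination of
$\log y_0,\dots,\log y_{k-1}$. In the arithmetic case
$e^{w_k}=\lambda_ke^{w_0}+(1-\lambda_k)e^{\widetilde w_k}$, where $e^{\widetilde w_k}$ is a convex
combination of $y_0,\dots,y_{k-1}$. In both cases \eqref{eq:regular} follows from
Lemma~\ref{Lem:apriori}.
\end{proof}

\section{Iterative Boltzmann inversion}
\label{Sec:IBI}
In view of Proposition~\ref{Prop:invariant} we have to keep $J$ under control along the
iteration. For the arithmetic relaxation $J$ need not decrease, but it cannot increase
by much. The comparison with an earlier iterate in the following proof is familiar from
the analysis of subgradient methods, cf.~Shamir and Zhang~\cite{ShZh13}. We denote by
$\K'$ the set which is defined like $\K$, with $K_\pm$ replaced by $K_\pm+1$.

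\begin{lemma}\label{Lem:ari}
There is $\gamma_*\in(0,1]$ with the following property. If $0<\eps\leq1$ and
$0<\gamma_k\leq\gamma_*\eps^2$ for all $k$, then the iterates of \eqref{eq:ari} satisfy
$u_k\in\K$ and $J(u_k)\leq J(u_0)+2\eps$ for all $k$. Moreover, for every $u\in\K'$,
\begin{equation}\label{eq:Fejer}
   \norm{u_{k+1}-u}^2\,\leq\,(1-c_1\gamma_k)\norm{u_k-u}^2
   -2\gamma_k\bigl(J(u_k)-J(u)\bigr)+C\gamma_k^2\,,
\end{equation}
where $0<c_1\leq1$.
\end{lemma}

\begin{proof}
Whenever $u_k\in\K$, the quotient $F(u_k)/\gd$ lies between two positive constants, so
that
\[
   u_{k+1}-u_k\,=\,\gamma_k\bigl(F(u_k)/\gd-1\bigr)+O(\gamma_k^2)
\]
uniformly on $(0,R]$. For $u\in\K'$ this gives
\[
   \norm{u_{k+1}-u}^2\,\leq\,\norm{u_k-u}^2+2\gamma_k\scal{u_k-u,F(u_k)-\gd}+C\gamma_k^2\,,
\]
and \eqref{eq:Fejer} follows from \eqref{eq:convex}.

We prove the bound for $J$ by induction. Assume that it holds for $u_0,\dots,u_k$. Then
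$u_0,\dots,u_{k+1}\in\K$ by Proposition~\ref{Prop:invariant}. Let $j\leq k$ be the last index
with $J(u_j)\leq J(u_0)+\eps$, and let $u=(1-s)u_j+su_0$ for some $s\in(0,1)$. By convexity,
$J(u)\leq J(u_0)+(1-s)\eps$, and hence $J(u_i)-J(u)\geq s\eps$ for $j<i\leq k$. If
$C\gamma_*\eps^2\leq2s\eps$, then \eqref{eq:Fejer} shows that $\norm{u_{i+1}-u}\leq\norm{u_i-u}$
for these $i$. Therefore
\[
   \norm{u_{k+1}-u}\,\leq\,\norm{u_{j+1}-u}\,\leq\,C(\gamma_j+s)\,,
\]
and \eqref{eq:Lipschitz} yields $J(u_{k+1})\leq J(u_0)+\eps+C(\gamma_j+s)$. We choose $s$ to be a
small multiple of $\eps$, and then $\gamma_*$ sufficiently small, to complete the induction.
\end{proof}

Next we identify the limit of the iterations. We say that $F$ is \emph{continuous} at
$u\in\X$ if $F(u')\to F(u)$ in $L^1(0,R)$ whenever $u'\in\X$ tends to $u$ uniformly. On a torus
this holds for every $u\in\X$, because the partition function is smooth, and $\mu(u)$ is smooth
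by the implicit function theorem.

\begin{proposition}\label{Prop:uR}
The functional $J$ has a minimizer $u_R$ in $\X$, which is unique up to null sets. It can be
chosen such that $u_R\in\K$ and $w=u_R+\log\gd$ satisfies $|w(r)-w(r')|\leq C|\log(r/r')|$.
Furthermore:
\begin{itemize}
\item[{\rm(i)}] If $u\in\X$ and $F(u)=\gd$, then $u=u_R$. Conversely, $F(u_R)=\gd$ almost
everywhere if $F$ is continuous at $u_R$.
\item[{\rm(ii)}] If $\ud$ vanishes beyond $R$, then $u_R=\ud$. In general,
\begin{equation}\label{eq:tail}
   [u_R-\ud]\,\leq\,CJ(u_R)\,\leq\,CR^{3-\alpha}
\end{equation}
with constants that are independent of $R$.
\end{itemize}
\end{proposition}

\begin{proof}
Modulo null sets, $\K'$ is a closed, bounded, and convex subset of the Hilbert space with norm
$\norm{\cdot}$. The functional $J$ is convex and continuous on $\K'$, so it attains its minimum
over $\K'$ at some $u_R$. By \eqref{eq:Fejer} the errors $e_k=\norm{u_k-u_R}^2$ of the iteration
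\eqref{eq:ari} with $\gamma_k\leq\gamma_*$ satisfy
\begin{equation}\label{eq:recursion}
   e_{k+1}\,\leq\,(1-c_1\gamma_k)\,e_k+C\gamma_k^2\,.
\end{equation}
If $\gamma_k\to0$ and $t_k\to\infty$, then this implies $e_k\to0$. By
Proposition~\ref{Prop:invariant} and the Arzel\`a-Ascoli theorem, $u_R$ thus has a
representative in $\K$ with the stated modulus of continuity. The set $\K'$ contains a
neighborhood of $u_R$ with respect to the supremum norm, and hence $u_R$ minimizes the convex
functional $J$ on all of $\X$.

Now apply \eqref{eq:convex} twice, with the midpoint of $u$ and $u_R$ as base point, and add the
results. On every bounded subset of $\X$ this gives
\begin{equation}\label{eq:growth}
   J(u)-J(u_R)\,\geq\,c\norm{u-u_R}^2\,,
\end{equation}
which proves uniqueness.

(i) If $F(u)=\gd$, then $u$ minimizes $J$ by \eqref{eq:identity}. Conversely, for bounded $v$ on
$(0,R]$ and $s>0$ we have $J(u_R)\leq J(u_R+sv)$, so that \eqref{eq:identity} yields
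$\scal{v,\gd-F(u_R+sv)}\geq0$. Let $s\to0$, and note that $v$ is arbitrary.

(ii) The truncation of $\ud$ at $R$ belongs to $\X\cap\U_A$ for some $A$ that is independent of
$R$. Comparing $u_R$ with this truncation we obtain both assertions from \eqref{eq:twosided}.
\end{proof}

For iterates that satisfy \eqref{eq:regular}, convergence in the norm $\norm{\cdot}$ improves to
uniform convergence. Indeed, let $0<r_1<R$. On $[r_1,R]$ the weight $r^2\gd(r)$ is bounded from
below, and the function $f=\widetilde w_k-u_R-\log\gd$ is bounded and Lipschitz continuous,
uniformly in $k$. Such a function satisfies $\sup|f|^3\leq C_{r_1}\int_{r_1}^Rf^2\rmd r$, and
therefore
\begin{equation}\label{eq:sup}
   \sup_{r_1\leq r\leq R}|u_k(r)-u_R(r)|\,\leq\,
   C_{r_1}\bigl(\norm{u_k-u_R}+e^{-t_k}\bigr)^{2/3}\,.
\end{equation}
For $r\leq r_1\leq r_0$ we have $|u_k-u_R|/\ud\leq Cr_1^\alpha$, because $u_k,u_R\in\K$. If the
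right-hand side of \eqref{eq:sup} tends to zero, then $u_k\to u_R$ also holds in the norm
\[
   \norm{v}_\V\,=\,\max\Bigl\{\,\sup_{r\leq r_0}|v/\ud|\,,\ \sup_{r\geq r_0}|v/\psi|\,\Bigr\}
\]
that is used in \cite{Hank18}.

We can now state our two main results. In both of them $\rho_0>0$ and $u_0\in\X$ are arbitrary,
$\Lambda$ is a torus or $\R^3$, and the constants depend on $\ud$, $\rho_0$, $R$, and $K_0$ only.

\begin{theorem}\label{Thm:ari}
Let $0<\gamma_k\leq\gamma_*$ for all $k$. Then all iterates of \eqref{eq:ari} belong to $\K$, and
the following holds.
\begin{itemize}
\item[{\rm(i)}] If $\gamma_k\to0$ and $\sum_k\gamma_k=\infty$, then $\norm{u_k-u_R}_\V\to0$.
\item[{\rm(ii)}] If $\gamma_k=\gamma$ is constant, then $\norm{u_k-u_R}^2\leq C(e^{-c_1\gamma k}+\gamma)$.
\item[{\rm(iii)}] If $\gamma_k=2/(c_1(k+k_0))$ with $k_0=2/(c_1\gamma_*)$, then
$\norm{u_k-u_R}\leq Ck^{-1/2}$ for all $k\geq1$.
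\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{Lem:ari} with $\eps=1$ shows that Proposition~\ref{Prop:invariant} applies for all $k$.
Assertions (i) and (ii) follow from \eqref{eq:recursion} and \eqref{eq:sup}. In case (iii) the
recursion reads $e_{k+1}\leq(1-2/n)e_k+C'/n^2$ with $n=k+k_0\geq2$. By induction,
$e_k\leq\max\{C',k_0e_0\}/n$.
\end{proof}

We turn to the usual iteration \eqref{eq:geo}. Let
\[
   \ell_k\,=\,\log\frac{F(u_k)}{\gd}\,,\qquad D_k\,=\,\scal{\ell_k,F(u_k)-\gd}\,\geq\,0\,.
\]
We call the relaxation parameter $\gamma_k\in(0,1]$ \emph{admissible} if
\begin{equation}\label{eq:test}
   \scal{\ell_k,F(u_k+\gamma_k\ell_k)-\gd}\,\geq\,\tfrac12D_k\,.
\end{equation}
This test only involves radial distribution functions that the iteration computes anyway. By
\emph{backtracking} we mean that $\gamma_k$ is the first admissible number in the sequence
$1,\frac12,\frac14,\dots$, and that the iteration stops if there is none. Finally, we define the
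susceptibility
\[
   \chi\,=\,\sup\Bigl\{\,\frac{\scal{u'-u,F(u)-F(u')}}{\norm{u'-u}^2}\,:\,
   u,u'\in\K,\ \norm{u'-u}>0\,\Bigr\}\,\in\,(0,\infty]\,.
\]

\begin{theorem}\label{Thm:geo}
Consider the iteration \eqref{eq:geo}.
\begin{itemize}
\item[{\rm(i)}] As long as the relaxation parameters are admissible, the iterates belong to $\K$
and satisfy
\[
   \norm{u_k-u_R}\,\leq\,Ce^{-ct_k}\,,\qquad
   \sup_{r_1\leq r\leq R}|u_k(r)-u_R(r)|\,\leq\,C_{r_1}e^{-ct_k}\,,\quad 0<r_1<R\,.
\]
If $t_k\to\infty$, then $\norm{u_k-u_R}_\V\to0$.
\item[{\rm(ii)}] There is $c_2>0$ such that every $\gamma_k\leq\min\{1,c_2/\chi\}$ is admissible. On
a torus, $\chi\leq C|\Lambda|$. Consequently, on every torus, and in $\R^3$ if $\chi<\infty$, the
iteration converges geometrically, both with backtracking and with any fixed parameter
$0<\gamma\leq\min\{1,c_2/\chi\}$.
\item[{\rm(iii)}] For $\Lambda=\R^3$ the iteration with backtracking either converges to $u_R$, or it
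stops at or converges uniformly to a potential at which $F$ is discontinuous.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use \eqref{eq:identity} with $u=u_{k+1}$ and $u'=u_k$. Together with (A) and \eqref{eq:test}
it gives
\begin{equation}\label{eq:descent}
   J(u_k)-J(u_{k+1})\,\geq\,\gamma_k\scal{\ell_k,F(u_{k+1})-\gd}\,\geq\,\tfrac12\gamma_kD_k\,.
\end{equation}
Hence $J(u_k)$ does not increase, and Proposition~\ref{Prop:invariant} applies for all $k$. In
particular, $\ell_k=\log y_k-w_k$ is uniformly bounded, and so the three numbers
\[
   D_k\,=\,\scal{\ell_k(e^{\ell_k}-1),\gd}\,,\qquad\norm{\ell_k}^2\,,\qquad\norm{e^{\ell_k}-1}^2
\]
are comparable. From \eqref{eq:convex} we conclude that
\[
   J(u_k)-J(u_R)+c\norm{u_k-u_R}^2\,\leq\,\scal{u_k-u_R,\gd-F(u_k)}
   \,\leq\,C\norm{u_k-u_R}\,D_k^{1/2}\,,
\]
and therefore
\begin{equation}\label{eq:PL}
   \norm{u_k-u_R}^2\,\leq\,CD_k\,,\qquad J(u_k)-J(u_R)\,\leq\,CD_k\,.
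\end{equation}
Inserting this into \eqref{eq:descent} we obtain
\[
   J(u_{k+1})-J(u_R)\,\leq\,e^{-c\gamma_k}\bigl(J(u_k)-J(u_R)\bigr)\,.
\]
The assertions now follow from \eqref{eq:growth} and \eqref{eq:sup}.

(ii) If the previous steps have been admissible, then $u_k+\gamma\ell_k\in\K$ for every
$\gamma\in(0,1]$ by Proposition~\ref{Prop:invariant}. Hence
\[
   \scal{\ell_k,F(u_k)-F(u_k+\gamma\ell_k)}\,\leq\,\chi\gamma\norm{\ell_k}^2\,\leq\,C\chi\gamma D_k\,,
\]
and \eqref{eq:test} holds when $C\chi\gamma\leq1/2$. Backtracking thus yields
$\gamma_k\geq\frac12\min\{1,c_2/\chi\}$.

To estimate $\chi$ on a torus, let $u,u'\in\K$, $v=u'-u$, and $u^s=u+sv$ for $0\leq s\leq1$. Let $V$ be
as in Section~\ref{Sec:Inequality} and $N=\#\eta$, and take expectations with respect to
$\PP_{u^s}$. Then $\E V=|\Lambda|\scal{v,F(u^s)}$. Since $\E N$ does not depend on $s$, the derivative of
$\mu(u^s)$ equals $\operatorname{Cov}(N,V)/\operatorname{Var}N$, and so
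\[
   -|\Lambda|\,\frac{\mathrm{d}}{\mathrm{d}s}\scal{v,F(u^s)}
   \,=\,\operatorname{Var}V-\frac{\operatorname{Cov}(N,V)^2}{\operatorname{Var}N}\,\leq\,\E V^2\,.
\]
Let $Q(\eta)$ be the number of pairs at a distance of at most $R$. Then $V^2$ is bounded by $Q$ times
the sum of $v^2$ over these pairs, and the GNZ equation gives
\[
   \E V^2\,\leq\,\frac{z^2}{2}\int_\Lambda\int_\Lambda\bigl(v^2e^{-u^s}\bigr)(|x-x'|)\;
   \E\bigl[e^{-W(x)-W(x')}Q(\eta\cup\{x,x'\})\bigr]\rmd x\rmd x'\,.
\]
With the occupation numbers $N_j$ from the proof of Lemma~\ref{Lem:Ruelle} we have
$Q(\eta\cup\{x,x'\})\leq C\sum_j(N_j+2)^2$. By that lemma and H\"older's inequality the expectation is at
most $C|\Lambda|$. Since $z\leq C$, and $e^{-u^s}\leq C\gd$ on $(0,R]$, it follows that
$\E V^2\leq C|\Lambda|^2\norm{v}^2$. Integration over $s$ proves $\chi\leq C|\Lambda|$.

(iii) If $F$ is continuous at $u_k$, then \eqref{eq:test} holds for all small $\gamma_k$; for $D_k=0$ it
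holds trivially. So the iteration can only stop at a discontinuity. If it does not stop and
$t_k\to\infty$, then (i) applies. Otherwise $\sum_k\gamma_k<\infty$, and $u_k$ converges uniformly to some
$u_\infty\in\K$, because the $\ell_k$ are uniformly bounded. For large $k$ the parameter $2\gamma_k$ has
been rejected, which means that
\[
   \tfrac12D_k\,<\,\scal{\ell_k,F(u_k)-F(u_k+2\gamma_k\ell_k)}\,.
\]
If $F$ is continuous at $u_\infty$, then the right-hand side tends to zero, and $u_\infty=u_R$ by
\eqref{eq:PL}.
\end{proof}

\begin{remark}\rm
The following heuristic consideration, which is not used in any proof, explains why the two
relaxations are treated differently in $\R^3$. Near a discontinuity of $F$ the iterates may alternate
between two phases with radial distribution functions $g_1$ and $g_2$. With small steps,
\eqref{eq:ari} then comes to rest when a weighted arithmetic mean of $g_1$ and $g_2$ equals $\gd$. Such a
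mean is the radial distribution function of a mixture of the two phases. The iteration \eqref{eq:geo},
on the other hand, comes to rest when a weighted geometric mean equals $\gd$, and this mean has no such
interpretation. We have not determined whether the second alternative in
Theorem~\ref{Thm:geo}\,(iii) can actually occur.
\end{remark}

\begin{remark}\rm
Theorem~\ref{Thm:ari} is stable with respect to errors in the data and in the simulations. Assume that
in each step the quotient $F(u_k)/\gd$ is only known up to a factor, depending on $k$ and $r$, with values
in $[1-\delta,1+\delta]$, where $\delta\leq1/2$. The first assertion of Proposition~\ref{Prop:invariant}
remains true if $c_M$ is halved and $C_{M,K_-}$ is doubled in the definition of $K_\pm$. By Young's
inequality, \eqref{eq:Fejer} holds with a smaller $c_1$ and an additional term $C\gamma_k\delta^2$. The
induction in Lemma~\ref{Lem:ari} with $\eps=1$ goes through for small $\delta$. For a constant parameter
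$\gamma\leq\gamma_*$ we thus obtain $\norm{u_k-u_R}^2\leq C(e^{-c\gamma k}+\gamma+\delta^2)$.
\end{remark}

Finally, we remove the cut-off.

\begin{corollary}\label{Cor:tail}
Let $\Lambda=\R^3$ and $u_0\in\X$. There are radii $R_k\uparrow\infty$ and relaxation parameters $\gamma_k$
such that the iterates of \eqref{eq:ari}, with the $k$th update carried out on $(0,R_k]$, satisfy
$[u_k-\ud]\to0$.
\end{corollary}

\begin{proof}
We proceed in stages $n=1,2,\dots$. Stage $n$ uses the cut-off $R+n$ and starts from the last iterate of
the previous stage, which belongs to the class $\X$ for the new cut-off. We choose parameters as in
Theorem~\ref{Thm:ari}\,(i), so small that Lemma~\ref{Lem:ari} applies with $\eps=1/n$. By
\eqref{eq:Lipschitz} we reach an iterate with $J(u_k)\leq J(u_{R+n})+1/n$ after finitely many steps (we
take at least one), and there the stage ends. By \eqref{eq:tail} and Lemma~\ref{Lem:ari} all iterates of
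stage $n+1$ satisfy $J(u_k)\leq C(R+n)^{3-\alpha}+3/n$, with $C$ independent of $n$. The assertion follows
from the left inequality in \eqref{eq:twosided}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPB26}
{\sc O.~Coquand, D.~Paolino, and L.~Berthier},
Direct Boltzmann inversion method from particle configurations at arbitrary state points,
arXiv:2603.12081 (2026).

\bibitem{DaRa72}
{\sc J.N.~Darroch and D.~Ratcliff},
Generalized iterative scaling for log-linear models,
Ann. Math. Statist. 43 (1972), pp.~1470--1480.

\bibitem{EdSo88}
{\sc R.G.~Edwards and A.D.~Sokal},
Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm,
Phys. Rev. D 38 (1988), pp.~2009--2012.

\bibitem{FrHa22}
{\sc F.~Frommer and M.~Hanke},
A variational framework for the inverse Henderson problem of statistical mechanics,
Lett. Math. Phys. 112 (2022), 71; arXiv:2204.09293.

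\bibitem{FHJ19}
{\sc F.~Frommer, M.~Hanke, and S.~Jansen},
A note on the uniqueness result for the inverse Henderson problem,
J. Math. Phys. 60 (2019), 093303.

\bibitem{FKT26}
{\sc F.~Frommer, T.~Kuna, and D.~Tsagkarogiannis},
An inversion formula for the 2-body interaction given the correlation functions,
arXiv:2604.14681 (2026).

\bibitem{Geor94}
{\sc H.-O.~Georgii},
Large deviations and the equivalence of ensembles for Gibbsian particle systems with superstable interaction,
Probab. Theory Related Fields 99 (1994), pp.~171--195.

\bibitem{Geor95}
{\sc H.-O.~Georgii},
The equivalence of ensembles for classical systems of particles,
J. Stat. Phys. 80 (1995), pp.~1341--1378.

\bibitem{GrRu71}
{\sc R.B.~Griffiths and D.~Ruelle},
Strict convexity (``continuity'') of the pressure in lattice systems,
Comm. Math. Phys. 23 (1971), pp.~169--175.

\bibitem{Hank18}
{\sc M.~Hanke},
Well-posedness of the iterative Boltzmann inversion,
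J. Stat. Phys. 170 (2018), pp.~536--553; arXiv:1709.10387.

\bibitem{Hend74}
{\sc R.L.~Henderson},
A uniqueness theorem for fluid pair correlation functions,
Phys. Lett. A 49 (1974), pp.~197--198.

\bibitem{Kora07}
{\sc L.~Koralov},
An inverse problem for Gibbs fields with hard core potential,
J. Math. Phys. 48 (2007), 053301.

\bibitem{NJLS09}
{\sc A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro},
Robust stochastic approximation approach to stochastic programming,
SIAM J. Optim. 19 (2009), pp.~1574--1609.

\bibitem{NgZe79}
{\sc X.X.~Nguyen and H.~Zessin},
Integral and differential characterizations of the Gibbs process,
Math. Nachr. 88 (1979), pp.~105--115.

\bibitem{RPM03}
{\sc D.~Reith, M.~P\"utz, and F.~M\"uller-Plathe},
Deriving effective mesoscale potentials from atomistic simulations,
J. Comput. Chem. 24 (2003), pp.~1624--1636.

\bibitem{Ruel70}
{\sc D.~Ruelle},
Superstable interactions in classical statistical mechanics,
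Comm. Math. Phys. 18 (1970), pp.~127--159.

\bibitem{Scho38}
{\sc I.J.~Schoenberg},
Metric spaces and completely monotone functions,
Ann. of Math. 39 (1938), pp.~811--841.

\bibitem{Scho83}
{\sc W.~Schommers},
Pair potentials in disordered many-particle systems: A study for liquid gallium,
Phys. Rev. A 28 (1983), pp.~3599--3605.

\bibitem{ShZh13}
{\sc O.~Shamir and T.~Zhang},
Stochastic gradient descent for non-smooth optimization: Convergence results and optimal averaging schemes,
Proc. 30th Int. Conf. on Machine Learning (2013), pp.~71--79.

\bibitem{Shel08}
{\sc M.S.~Shell},
The relative entropy is fundamental to multiscale and inverse thermodynamic problems,
J. Chem. Phys. 129 (2008), 144108.

\bibitem{Sope96}
{\sc A.K.~Soper},
Empirical potential Monte Carlo simulation of fluid structure,
Chem. Phys. 202 (1996), pp.~295--306.

\end{thebibliography}

\end{document}
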